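# Finite regularity for categories of surjections, and the Kazhdan–Lusztig modules of types A and B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam–Snowden and Proudfoot proved that finitely generated modules over $\mathrm{FS}_A^{\rm op}$ and $\mathrm{FS}_B^{\rm op}$ are Noetherian. We prove that they have finite Castelnuovo–Mumford regularity, over any left Noetherian ring, and we extend this to a category attached to any finite group. For the module categorifying the $i$-th Kazhdan–Lusztig coefficient, the regularity is exactly $3i$, which makes its finite generation effective. This module also embeds in a projective module generated in ranks at most $2i-1$, so it is small and not merely smallish. Finally, we show that smallish modules need not be small.

## 1. Introduction

### Setting

Let $G$ be a finite group of order $g$. An object of $\mathcal C_G$ is a finite $G$-set $x$ with a distinguished fixed point $0$, such that $G$ acts freely on $x\setminus\{0\}$. Morphisms are equivariant surjections preserving $0$. Every object is isomorphic to
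$$\langle n\rangle=\{0\}\sqcup (G\times[n])$$
for a unique $n$, its *rank*. We write $j$ for $(1,j)$. The category $\mathcal C_{\mathbb Z/2}$ is Proudfoot's $\mathrm{FS}_B$ [P].

Throughout, $\mathcal C$ is either $\mathcal C_G$ or the category $\mathrm{FS}_A$ of nonempty finite sets and surjections. For $\mathrm{FS}_A$ we put $G=1$ and $\langle n\rangle=\{0,\dots,n\}$. Rank is then cardinality minus one, which shifts the type A indices of [PY, P] by one.

A *module* is a contravariant functor from $\mathcal C$ to left modules over a left Noetherian ring $\Bbbk$. Let $P_d=\Bbbk\operatorname{Hom}(-,\langle d\rangle)$. A module is *$d$-small* if it is a subquotient of a finite sum of modules $P_r$ with $r\le d$. It is *$d$-smallish* if it has a filtration with $d$-small associated graded module.

Let $\operatorname{Tor}_0(M)_n$ be the quotient of $M\langle n\rangle$ by all pullbacks from objects of smaller rank, and let $\operatorname{Tor}_m(-)_n$ be its left derived functors. The *regularity* of $M$ is
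$$\operatorname{reg}M=\sup\{n-m:\operatorname{Tor}_m(M)_n\ne0\}.$$

For the geometric results, $\Bbbk=\mathbb C$ and $G$ is the group $\mu_g$ of $g$-th roots of unity. Let $V_x$ be the space of equivariant functions $v:x\to\mathbb C$ with $v(0)=0$. For $\mathrm{FS}_A$, take $V_x=\mathbb C^x/\text{constants}$. The hyperplanes $v(e)=v(e')$, for $e\neq e'$, form an arrangement $\mathcal A_x$. It has type A if $g=1$ and type B if $g=2$.

A morphism $\varphi:x\to y$ identifies $V_y$ with a flat $E_\varphi\subset V_x$, and $\mathcal A_y$ with the contraction at that flat. Writing $X(\mathcal A)$ for the reciprocal plane, the restriction maps of [PY, Theorem 3.3] make
$$D^i(x)=IH^{2i}(X(\mathcal A_x))^*$$
a module. In types A and B these are the modules $(D^i_A)^*$ and $(D^i_B)^*$ of [P].

### Previous results

Submodules of finitely generated modules are finitely generated, by Sam–Snowden [SS] in type A and Proudfoot [P, Theorem 1.4] in type B. This gives no control on how the degrees of syzygies grow. Finite regularity is known for FI and related categories [CE, GL], by arguments using shift functors. However, $\mathrm{FS}_A^{\rm op}$-modules do not satisfy a shift theorem [T, §1.1]. Tosteson [T] proved a different homological result in type A, the exactness of certain iterated Koszul complexes.

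In types A and B, the module $D^i$ is $(2i-1)$-smallish for $i\geq1$ ([PY, Theorem 6.1], [P, Theorem 1.11]). It is therefore finitely generated, but these results give no bound on the ranks of its generators. Smallness was claimed in the published version of [PY], and the corrected version leaves it open. Proudfoot [P, §1.1] also leaves open whether every $d$-smallish module is $d$-small.

More recently, Ferroni and Larson [FL1, FL2] identified each $D^i\langle n\rangle$ as a permutation representation of $G\wr S_n$. Their theorems do not describe the maps between different ranks.

### New results

**Theorem A.** Let $\mathcal C$ be $\mathrm{FS}_A$ or $\mathcal C_G$ for any finite group $G$, and let $\Bbbk$ be left Noetherian. Every submodule $N$ of a finitely generated module has finite regularity. Thus there are an integer $r$ and a resolution $F_\bullet\to N$ in which $F_m$ is a finite sum of modules $P_d$ with $d\le m+r$.

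The statement about $F_0$ alone is the Noetherian theorem of [SS, P].

**Theorem B.** Let $\mathcal C$ be $\mathrm{FS}_A$ or $\mathcal C_{\mu_g}$, and let $i\ge1$.

1. $D^i$ embeds in a finite sum of modules $P_r$ with $i\le r\le 2i-1$. In particular, it is $(2i-1)$-small.
2. $\operatorname{reg}D^i=3i$. In particular, $D^i$ has generators in ranks at most $3i$ and relations in ranks at most $3i+1$.

Part (1) settles the question in [PY] and supplies the smallness statement quoted in [T, Example 1.4]. It is not a formal consequence of smallishness, because Proudfoot's question has a negative answer.

**Theorem C.** Over $\mathbb C$, there is a $d$-smallish module that is not $d$-small for every $d\ge0$ if $\mathcal C=\mathcal C_G$ with $G\ne1$, and for every $d\geq 12$ if $\mathcal C=\mathrm{FS}_A$.

Since $D^i$ vanishes in ranks at most $2i$ [EPW], its generators lie in ranks $2i+1,\dots,3i$. For $i\ge2$ we do not claim that generators of rank $3i$ are needed. It is the regularity that we determine exactly.

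## 2. The forest complex

For an exact sequence $0\to M'\to M\to M''\to0$, the long exact sequence gives
$$\begin{aligned}
\operatorname{reg}M&\le\max(\operatorname{reg}M',\operatorname{reg}M''),\\
\operatorname{reg}M'&\le\max(\operatorname{reg}M,\operatorname{reg}M''+1),\\
\operatorname{reg}M''&\le\max(\operatorname{reg}M,\operatorname{reg}M'-1).
\end{aligned}\tag{1}$$

**Lemma 2.1.** We have $\operatorname{reg}M\le r$ if and only if $M$ has a resolution whose $m$-th term $F_m$ is a sum of modules $P_d$ with $d\le m+r$. If each $M(x)$ is finitely generated over $\Bbbk$, the sums can be taken finite.

*Proof.* The module $P_d$ is projective, and $\operatorname{Tor}_0(P_d)$ is concentrated in rank $d$. This proves "if". Conversely, if $\operatorname{reg}M\le r$, induction on rank shows that $M$ is generated in ranks at most $r$. Choose a surjection $F_0\to M$ accordingly. Its kernel has regularity at most $r+1$ by (1), and we iterate. The last assertion holds because $\Bbbk$ is Noetherian. ∎

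For finite sets $\Omega_1,\dots,\Omega_n$, put
$$C(\Omega_\bullet)=\bigotimes_{j=1}^n\,[\mathbb Z\Omega_j\to\mathbb Z].$$
Each factor lies in degrees $1$ and $0$ and sends every element of $\Omega_j$ to $1$. A basis in degree $m$ consists of the pairs $(T,f)$ with $T\subset[n]$, $|T|=m$ and $f\in\prod_{j\in T}\Omega_j$. The differential is the alternating sum of the deletions of one element of $T$.

If some $\Omega_j$ is a singleton, this complex is contractible. If all $\Omega_j$ are nonempty, its homology lies in degree $n$ and is free of rank $\prod_j(|\Omega_j|-1)$.

A *forest* on $[n]$ is such a pair $(T,f)$ for the sets $\Omega_j=\langle j-1\rangle\subset\langle n\rangle$. Its *roots* are the elements of $[n]\setminus T$. Let $\langle n\rangle/f$ be the quotient by the relations $\gamma j\sim\gamma f(j)$ for $j\in T$ and $\gamma\in G$. Each class contains exactly one element of $\{0\}\sqcup (G\times\{\text{roots}\})$, so the quotient is an object of rank $n-|T|$. Define
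$$K_m(M)_n=\bigoplus_{(T,f),\ |T|=m}M(\langle n\rangle/f).$$
The differential is the alternating sum, over $j\in T$, of the pullbacks along $\langle n\rangle/(f|_{T\setminus j})\to\langle n\rangle/f$.

This is a version of the poset Koszul complex used in [T], written in a broken-circuit basis as in [BZ]. We verify what we need directly.

**Lemma 2.2.** $H_m(K_\bullet(M)_n)=\operatorname{Tor}_m(M)_n$.

*Proof.* For a morphism $w:\langle n\rangle\to\langle d\rangle$, let
$$\Omega_j(w)=\{e\in\langle j-1\rangle:w(e)=w(j)\}.$$
Then $w$ factors through $\langle n\rangle/f$ exactly when $f(j)\in\Omega_j(w)$ for all $j\in T$. Hence
$$K_\bullet(P_d)_n=\bigoplus_w\Bbbk\otimes C(\Omega_\bullet(w)).\tag{2}$$

If $w$ is bijective, all the sets $\Omega_j(w)$ are empty. Otherwise, take the least $j$ such that $w$ is not injective on $\langle j\rangle$. Either $w$ identifies some $\gamma j$ with an element of $\langle j-1\rangle$, or it identifies two elements of $Gj$, which forces $w(j)=0$. In both cases $\Omega_j(w)$ is nonempty. It is a singleton because $w$ is injective on $\langle j-1\rangle$.

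Thus (2) has no homology in positive degrees. The same argument shows that every non-bijective morphism out of $\langle n\rangle$ factors through a forest with $|T|=1$, so $H_0(K_\bullet(M)_n)=\operatorname{Tor}_0(M)_n$. Since $K_\bullet(-)_n$ is exact and preserves direct sums, it computes the derived functors. ∎

## 3. Proof of Theorem A

We use leading words as in [SS]. The idea of using finite automata to prove homology vanishing appears in [T].

Order the words over a finite alphabet $\Sigma$ by the subword relation, where subwords need not be consecutive. By Higman's lemma [H], every infinite sequence of words has an infinite weakly increasing subsequence. Write $v\setminus T$ for the word $v$ with the positions in $T$ deleted.

Let $I$ be an order-preserving function from words to left ideals of $\Bbbk$. For a word $v$ of length $n$ and finite sets $\Omega_1,\dots,\Omega_n$, define the subcomplex
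$$C(I,v)=\bigoplus_{(T,f)}I(v\setminus T)\ \subset\ \Bbbk\otimes C(\Omega_\bullet).$$

**Lemma 3.1.** There is an integer $h(I)\geq0$, depending only on $I$, with the following property. If exactly $e$ of the sets $\Omega_j$ are empty, then $H_m(C(I,v))=0$ for $m<n-e-h(I)$.

*Proof.* For a word $u$, define the *residual* $I^u(v)=I(uv)$. It is order-preserving, and $I^u\supseteq I$ pointwise.

We first show that there are finitely many residuals. The function $I$ takes finitely many values, since otherwise Higman's lemma would give a strictly ascending infinite chain of left ideals. For each value $\mathfrak a$, the upward closed set $\{v:I(v)\supseteq\mathfrak a\}$ has finitely many minimal words. Let $\ell$ bound the lengths of all these words. Then $I(v)$ depends only on the set of subwords of $v$ of length at most $\ell$. This set for $uv$ is determined by the corresponding sets for $u$ and $v$. So only finitely many functions $I^u$ occur.

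Let $h(I)+1$ be the number of residuals of $I$. For a letter $a$ we have $h(I^a)\le h(I)$. The inequality is strict if $I^a\ne I$, because every residual of $I^a$ contains $I^a$ and so differs from $I$.

We now induct on $n$, for all $I$ simultaneously. The case $n=0$ is vacuous. Write $v=av'$ and $h=h(I)$, and use the sets $\Omega_2,\dots,\Omega_n$ for $v'$. Separating the terms with $1\in T$ exhibits $C(I,v)$ as the mapping cone of the sum of inclusions
$$C(I,v')^{\oplus\Omega_1}\longrightarrow C(I^a,v').$$
Let $m<n-e-h$. There are three cases.

- Suppose $\Omega_1=\emptyset$. The cone is $C(I^a,v')$, whose $H_m$ vanishes because $m<(n-1)-(e-1)-h(I^a)$.
- Suppose $\Omega_1\ne\emptyset$ and $I^a=I$. The map is split surjective, so $H_m$ of the cone is a sum of $|\Omega_1|-1$ copies of $H_{m-1}(C(I,v'))$. This vanishes because $m-1<(n-1)-e-h$.
- Suppose $\Omega_1\ne\emptyset$ and $I^a\ne I$. Again $H_{m-1}(C(I,v'))=0$. Also $H_m(C(I^a,v'))=0$, because $h(I^a)\le h-1$. So $H_m$ of the cone vanishes. ∎

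*Proof of Theorem A.* The restriction of $P_d$ from $\mathrm{FS}_A$ to $\mathcal C_1$ is $P_d^{\oplus(d+1)}$, and restriction does not change the forest complex. So it suffices to prove finite regularity for $\mathcal C=\mathcal C_G$.

First let $N\subset P_d$. Identify a morphism $w:\langle n\rangle\to\langle d\rangle$ with the word $w(1)\cdots w(n)$. Order the set $\langle d\rangle$ arbitrarily, and order words of each length lexicographically. Let $I_w$ be the left ideal of coefficients of $w$ in those elements of $N\langle n\rangle$ that involve no word larger than $w$.

For a forest $(T,f)$, let $q_f:\langle n\rangle\to\langle n-|T|\rangle$ be the quotient map that sends the $a$-th root to $a$. The map $u\mapsto uq_f$ is a bijection from morphisms $\langle n-|T|\rangle\to\langle d\rangle$ onto those $w$ with $f(j)\in\Omega_j(w)$ for all $j\in T$. Its inverse is $w\mapsto w\setminus T$. If $u$ and $u'$ first differ at position $a$, then $uq_f$ and $u'q_f$ first differ at the $a$-th root, where their letters are $u(a)$ and $u'(a)$. So the bijection preserves lexicographic order, and
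$$I_u\subseteq I_{uq_f}.\tag{3}$$

The set $\Omega_j(w)$ is empty exactly when $w(j)$ is the first letter of $w$ from some orbit other than $\{0\}$. There are $d$ such positions. Mark the letters at these positions, obtaining a word $\tilde w$ in a doubled alphabet. Deleting unmarked positions commutes with marking.

Suppose $\tilde u$ is a subword of $\tilde w$. Both have $d$ marks, so $u=w\setminus T$ for a set $T$ of unmarked positions. Choosing $f(j)\in\Omega_j(w)$ for $j\in T$ gives $w=uq_f$, and hence $I_u\subseteq I_w$ by (3). Therefore
$$I(v)=\sum_{u:\ \tilde u\text{ is a subword of }v}I_u$$
is an order-preserving function with $I(\tilde w)=I_w$.

Filter (2) by the lexicographic order on $w$, and give $K_\bullet(N)_n$ the induced filtration. In the summand of a forest $(T,f)$ through which $w$ factors, the graded piece at $w$ is $I_{w\setminus T}=I(\tilde w\setminus T)$. So the graded piece of the complex at $w$ is $C(I,\tilde w)$, formed with the sets $\Omega_j(w)$. Lemmas 2.2 and 3.1 give
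$$\operatorname{reg}N\le d+h(I).$$

By (1), every subquotient of $P_d$ has finite regularity. A submodule of a finitely generated module has a finite filtration by subquotients of various $P_d$, so it too has finite regularity. Lemma 2.1 supplies the resolution. ∎

## 4. The Orlik–Solomon modules

From now on $\Bbbk=\mathbb C$, and in Sections 4–6 we take $G=\mu_g$. For a flat $F$ of an arrangement $\mathcal A$ in $V$, write $\mathcal A_F$ for the localization in $V/F$ and $\mathcal A^F$ for the contraction in $F$.

The Orlik–Solomon algebra $OS(\mathcal A)$ is the cohomology of the complement $U(\mathcal A)$. It is generated by the logarithmic classes of the hyperplanes. It has the Brieskorn decomposition [OT]
$$OS^i(\mathcal A)=\bigoplus_{\operatorname{codim}F=i}OS^i(\mathcal A_F).$$
Write the generators of $OS(\mathcal A_x)$ as $\omega_{e,e'}$, with $\omega_{e,e}=0$. A morphism $\varphi$ acts by $\omega_{e,e'}\mapsto\omega_{\varphi e,\varphi e'}$. Thus $S^i(x)=OS^i(\mathcal A_x)^*$ is a module.

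**Proposition 4.1.** For $i\ge1$, $\operatorname{reg}S^i=2i$.

*Proof.* As before, we may assume $\mathcal C=\mathcal C_G$. A *subobject* of $x$ is a $G$-stable subset containing $0$. The *support* of a nonzero monomial of degree $i$ is the subobject generated by its indices. It has rank at most $2i$.

The support depends only on the flat $F$ cut out by the hyperplanes of the monomial. Indeed, its nonzero elements are those $e\neq0$ for which some equation $v(e)=v(e')$ with $e'\neq e$ holds on $F$. So the Brieskorn decomposition gives
$$OS^i(\mathcal A_x)=\bigoplus_{z\subset x}B(z),$$
where $B(z)\subset OS^i(\mathcal A_z)$ is spanned by the monomials with support $z$. Put $b_s=\dim B(\langle s\rangle)$. The monomial $\omega_{1,2}\cdots\omega_{2i-1,2i}$ shows that $b_{2i}>0$.

If $\varphi$ is injective on $z$, it carries $B(z)$ isomorphically to $B(\varphi z)$. Otherwise it carries $B(z)$ into summands of smaller support rank. Dually, $S^i$ has a filtration with factors
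$$L_s(x)=\bigoplus_{\operatorname{rank}z=s}B(z)^*\qquad(0\le s\le2i),$$
in which $L_{2i}$ is a submodule. In $L_s$, the pullback of an element of $B(z)^*$ is the sum of its copies on all subobjects that map isomorphically onto $z$.

The complex $K_\bullet(L_s)_n$ has one summand for each forest $(T,f)$ and each $s$-element set $Z$ of roots. Consider deleting $j$ from $T$. The corresponding quotient map fixes the old roots. It sends $j$ to $0$ or into the orbit of a root $j'<j$. So the pullback of the $Z$-summand consists of the identity map to the $Z$-summand and, if $j'\in Z$, one more term in which $j$ replaces $j'$. That extra term increases $\sum_{a\in Z}a$.

Filtering by this sum, we obtain the associated graded complex
$$\bigoplus_{Z\subset[n],\ |Z|=s}\mathbb C^{b_s}\otimes C\big((\langle j-1\rangle)_{j\notin Z}\big).$$
Its homology lies in degree $n-s$. Hence $\operatorname{Tor}_m(L_s)_n=0$ for $m\ne n-s$, and
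$$\dim\operatorname{Tor}_{n-s}(L_s)_n=b_s\sum_Z\prod_{j\notin Z}g(j-1)=b_s\,g^{n-s}c(n,s).\tag{4}$$
Here $c(n,s)$ is the coefficient of $t^s$ in $t(t+1)\cdots(t+n-1)$. This proves $\operatorname{reg}S^i\le2i$.

For the lower bound, use the exact sequence
$$\operatorname{Tor}_{n-2i+1}(S^i/L_{2i})_n\to\operatorname{Tor}_{n-2i}(L_{2i})_n\to\operatorname{Tor}_{n-2i}(S^i)_n.$$
By (4), the first term has dimension at most $b_{2i-1}g^{n-2i+1}c(n,2i-1)$, and the second has dimension $b_{2i}g^{n-2i}c(n,2i)$. For fixed $s\geq1$,
$$c(n,s)\sim\frac{(n-1)!\,(\log n)^{s-1}}{(s-1)!}.$$
So the third term is nonzero for all large $n$. ∎

## 5. An exact sequence

The spectral sequence used in [PY, P] determines $D^i$ only up to a filtration. We replace it with an exact sequence. This is a geometric relative of the Rouquier complexes of [BHMPW]. The property we need is its compatibility with restriction to flats.

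Let $\mathcal A$ be an essential central arrangement in a complex vector space $V$ of dimension $n$. Let $Y=Y(\mathcal A)$ be the closure of $V$ in $\prod_{H\in\mathcal A}(V/H\cup\{\infty\})$. The reciprocal plane $X=X(\mathcal A)$ is the open subset where no coordinate is $0$. Its intersection cohomology vanishes in odd degrees [EPW]. We use the following geometry (see [PY, §3]).

- The group $V$ acts on $Y$ by translation, with one orbit $O_F\cong V/F$ for each flat $F$. On $O_F$, the finite coordinates are those with $H\supset F$. The open orbit is $V$, and the closed orbit is the point $\infty$.
- We have $\overline{O_F}=Y(\mathcal A_F)$, $X\cap\overline{O_F}=X(\mathcal A_F)$, and $X\cap O_F=U(\mathcal A_F)$.
- The closure of a flat $E$ in $Y$ is $Y(\mathcal A^E)$. Call its inclusion $\epsilon_E$. If $V'$ is a linear complement of $E$, translation gives an open immersion
$$V'\times Y(\mathcal A^E)\hookrightarrow Y\tag{5}$$
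with image $\bigcup_{F\subset E}O_F$.

To see (5), note that this open union maps equivariantly onto $V/E$. It is therefore the product of $V'$ with the fibre over $0$. That fibre is closed in $Y$, is irreducible, and contains $E$ as an open subset.

Let $\mathcal K$ be a complex on $Y$ constructible with respect to the orbits. Scaling contracts $X$ to $\infty$ and preserves the orbits, so [KS, Proposition 3.7.5] gives
$$H^*(X,\mathcal K)\cong H^*(\mathcal K_\infty).\tag{6}$$
The cohomology sheaves of $\mathcal K$ are constant on the affine space $O_E$. For any point $y$ of the connected set $X\cap O_E$, we obtain
$$\operatorname{res}_E:\ H^*(X,\mathcal K)\to H^*(\mathcal K_y)\cong H^*(\mathcal K_{\epsilon_E(\infty)})\cong H^*(X(\mathcal A^E),\epsilon_E^*\mathcal K).$$
This map is independent of $y$ and natural in $\mathcal K$. For the intersection complex it is the map of [PY, Theorem 3.3] that defines $D^i$.

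**Proposition 5.1.** There are finite-dimensional spaces $\mathfrak m_k(\mathcal A)$ for $k\ge1$, functorial under isomorphisms and zero for $k>\dim V$, with the following property. For each $i\ge1$ there is an exact sequence
$$0\to OS^i(\mathcal A)\to R_i\to\cdots\to R_1\to IH^{2i}(X(\mathcal A))\to0,$$
where
$$R_k=\bigoplus_F IH^{2i-k-\dim F}(X(\mathcal A_F))\otimes\mathfrak m_k(\mathcal A^F).$$
The sequence is natural under isomorphisms and under restriction from $\mathcal A$ to $\mathcal A^E$. On $R_k$, restriction kills the summands with $F\not\subset E$ and acts on the others by $\operatorname{res}_{E/F}\otimes\mathrm{id}$. On $OS(\mathcal A)$, it sends $\omega_H$ to $0$ if $H\supset E$ and to $\omega_{H\cap E}$ otherwise.

*Proof.* We use the following standard properties of mixed Hodge modules [Sa].

- The perverse sheaf underlying a pure module is semisimple.
- The functors $f^*$ and $f_!$ preserve upper bounds on weights, and $f_*$ preserves lower bounds.
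- Weight filtrations commute with smooth pullback, up to the shift by the relative dimension.

We work over $\mathbb Q$ and extend scalars at the end.

*Step 1: the weight filtration.* Let $j:V\to Y$ be the inclusion, and put $J=Rj_*\mathbb Q_V$. Since $j$ is affine, $J[n]$ is perverse and underlies a mixed Hodge module. Its weights are at least $n$, and its weight $n$ part is the intersection complex of $Y$.

Its weights are also at most $2n$. This holds for the direct image to a smooth normal crossings compactification of $V$, because there the weight $n+k$ part is supported on the $k$-fold intersections of boundary components. Choose such a compactification dominating $Y$ and push forward along the proper map to $Y$.

Put $\mathrm{Gr}_k=(\operatorname{gr}^W_{n+k}(J[n]))[-n]$, a pure complex of weight $k$. Let $IC_F$ be the intersection complex of $\overline{O_F}$, normalized to be $\mathbb Q$ in degree $0$ on $O_F$. The perverse sheaf $\mathrm{Gr}_k[n]$ is semisimple and $V$-equivariant, and all orbits are affine spaces. So canonically
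$$\mathrm{Gr}_k=\bigoplus_F IC_F[-\dim F]\otimes\mathfrak m_k(\mathcal A,F),\tag{7}$$
where $\mathfrak m_k(\mathcal A,F)=\operatorname{Hom}(IC_F[-\dim F],\mathrm{Gr}_k)$. Set $\mathfrak m_k(\mathcal A)=\mathfrak m_k(\mathcal A,V)$. It vanishes for $k>n$.

*Step 2: slices.* Under (5), the open orbit $V$ is $V'\times E$. Hence $\epsilon_E^*$ takes $J$, with its filtration indexed by $k$, to the corresponding filtered object for $\mathcal A^E$. It takes $IC_F$ to $IC_F$ if $F\subset E$, and to zero otherwise.

These identifications are the unique ones extending the identity on the relevant open orbit, so they are transitive in $E$. They give compatible isomorphisms
$$\mathfrak m_k(\mathcal A,F)\cong\mathfrak m_k(\mathcal A^E,F)\cong\mathfrak m_k(\mathcal A^F)\qquad(F\subset E).$$
By (7), $H^{2i-k}(X,\mathrm{Gr}_k)$ is $R_k$ for $k\ge1$, and it is $IH^{2i}(X)$ for $k=0$. A nonzero summand of $R_k$ has $k\le\dim F\le2i-k$. In particular, $R_k=0$ for $k>i$.

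*Step 3: exactness.* The group $H^\ell(X,\mathrm{Gr}_k)$ has weights at least $\ell+k$, since it comes from a direct image. By (6) it is also a stalk, so it has weights at most $\ell+k$. It is therefore pure of weight $\ell+k$.

These groups form the first page of a spectral sequence of mixed Hodge structures converging to
$$H^\ell(X,J)=H^\ell(U(\mathcal A))=OS^\ell(\mathcal A).$$
The differential $d_r$ goes from $(\ell,k)$ to $(\ell+1,k-r)$. By purity it vanishes for $r\ge2$.

The group $OS^\ell(\mathcal A)$ is pure of weight $2\ell$, being spanned by products of logarithmic classes. So the second page is zero at $(\ell,k)$ unless $k=\ell$, where it equals $OS^\ell(\mathcal A)$. The row $\ell+k=2i$ gives the required exact sequence.

*Step 4: naturality.* The construction is canonical, so it respects isomorphisms. Since $\operatorname{res}_E$ is natural in $\mathcal K$, it induces a map of these spectral sequences. Its effect on $R_k$ is as stated, by (7) and Step 2.

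On the abutment, it restricts forms to the points $v+z$. Here $v\in V$ is fixed and generic, and $z\in E$ is near $\infty$ in $Y(\mathcal A^E)$. Let $\lambda_H$ be a linear form defining $H$. If $H\supset E$, then $\lambda_H(v+z)$ is constant, so $\omega_H\mapsto0$. Otherwise $\lambda_H(v+z)/\lambda_H(z)$ is close to $1$, so $\omega_H\mapsto\omega_{H\cap E}$. ∎

## 6. Proof of Theorem B

We use the product of [PY, Lemma 4.2] and [P, Lemma 6.1]. For a module $M_0$ on $\mathcal C$ and modules $M_1,\dots,M_p$ on $\mathrm{FS}_A$, put
$$(M_0*\cdots*M_p)(x)=\bigoplus_{\varphi:x\to\langle p\rangle}\ \bigotimes_{b=0}^pM_b(\varphi^{-1}(b)).$$
Pullback along $\psi$ sends the $\varphi$-summand to the $\varphi\psi$-summand, using the maps that $\psi$ induces on fibres.

This product is exact in each variable. Gluing the maps on the fibres gives
$$P_{r_0}*\cdots*P_{r_p}\cong P_{p+r_0+\cdots+r_p}.\tag{8}$$
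Applying the product to resolutions from Lemma 2.1 and taking the total complex, we get
$$\operatorname{reg}(M_0*\cdots*M_p)\le p+\sum_b\operatorname{reg}M_b.\tag{9}$$

We prove Theorem B by induction on $i$, simultaneously for $\mathcal C$ and $\mathrm{FS}_A$. Write $D^a_A$ for the module $D^a$ on $\mathrm{FS}_A$. Since $D^0=P_0$, we may assume for all $0\le a<i$ that $D^a$ and $D_A^a$ have regularity $3a$ and embed in finite sums of modules $P_r$ with $a\le r\le2a$.

Apply Proposition 5.1 to the arrangements $\mathcal A_x$ and dualize. This gives an exact sequence of modules
$$0\to D^i\to R^1\to\cdots\to R^i\to S^i\to0.\tag{10}$$

The flats of $\mathcal A_x$ of dimension $p$ are the $E_\varphi$ for $\varphi:x\to\langle p\rangle$, taken modulo the free action of $\operatorname{Aut}\langle p\rangle$. The contraction at $E_\varphi$ is $\mathcal A_{\langle p\rangle}$. The localization is $\prod_{b=0}^p\mathcal A_{\varphi^{-1}(b)}$, where the factors with $b\ge1$ have type A.

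For a product of arrangements, the varieties $X$ and $Y$, the orbits and the slices are all products. So the Künneth isomorphism commutes with the restriction maps, and
$$R^k=\bigoplus_{\substack{p\ge k,\ a\ge 0\\ 2a+p+k=2i}}\Big(\bigoplus_{a_0+\cdots+a_p=a}(D^{a_0}*D_A^{a_1}*\cdots*D_A^{a_p})\otimes\mathfrak m_k(\mathcal A_{\langle p\rangle})^*\Big)^{\operatorname{Aut}\langle p\rangle}.\tag{11}$$
The sums are finite, and the invariants form a direct summand. Since $p\ge k$, we have $a\le i-k<i$, so the induction hypothesis applies to every factor.

*Part (1).* Take $k=1$. By (8) and exactness, each product in (11) embeds in a finite sum of modules $P_r$ with $p+a\le r\le p+2a$. Here $p+2a=2i-1$ and $p+a=2i-1-a\ge i$. Since $D^i\subset R^1$, this proves part (1).

*Part (2).* By (9), each product in (11) has regularity at most
$$p+3a=2i+a-k\le3i-2k.$$
Thus $\operatorname{reg}R^k\le3i-2k$. Break (10) into short exact sequences
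$$0\to Z^{k-1}\to R^k\to Z^k\to0\qquad(1\le k\le i),$$
with $Z^0=D^i$ and $Z^i=S^i$.

We claim that $\operatorname{reg}Z^k=3i-k$. For $k=i$ this is Proposition 4.1. If it holds for some $k\ge1$, then $\operatorname{reg}R^k<\operatorname{reg}Z^k$. The last two inequalities in (1) then force $\operatorname{reg}Z^{k-1}=\operatorname{reg}Z^k+1$. Descending to $k=0$ gives $\operatorname{reg}D^i=3i$. The bounds on generators and relations follow from Lemma 2.1. ∎

## 7. Proof of Theorem C

A linear combination of morphisms that acts as zero on $P_0,\dots,P_d$ acts as zero on every $d$-small module. In each case we find such a combination that acts nontrivially on a $d$-smallish module.

**The case $G\ne1$.** Let $Q(x)$ have as a basis all equivariant maps $x\to\langle d\rangle$ preserving $0$. Sorting maps by their image shows that $Q$ is a finite sum of copies of $P_0,\dots,P_d$, each of which occurs. We have $Q\langle n\rangle=W^{\otimes n}$, where $W$ has basis $(e_a)_{a\in\langle d\rangle}$.

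Put $N=\dim W$ and choose $\sigma\ne1$ in $G$. Define morphisms $\alpha,\beta_1,\dots,\beta_N:\langle N+1\rangle\to\langle N\rangle$ by
$$\alpha(N+1)=0,\qquad\beta_j(N+1)=j,\qquad\beta_j(j)=\sigma j,$$
with each map fixing the remaining elements of $[N]$.

Let $\pi_a$ be the coordinate projection of $W$ onto $\mathbb Ce_a$. An endomorphism of $W$, acting as a derivation on $\bigwedge^NW$, acts by its trace. So for an alternating tensor $u\in W^{\otimes N}$,
$$\sum_j\beta_j^*u=\sum_a\operatorname{tr}(\sigma\pi_a)\,u\otimes e_a=u\otimes e_0=\alpha^*u.$$
Hence $\theta=(\alpha^*-\sum_j\beta_j^*)\circ\mathrm{Alt}$ kills $Q$, where $\mathrm{Alt}$ is the antisymmetrizer of $S_N$.

Define $M$ to agree with $Q$ in ranks $N$ and $N+1$, and to vanish in all other ranks. Isomorphisms act as in $Q$. A morphism from rank $N+1$ to rank $N$ acts as in $Q$ if it sends a nonzero element to $0$, and acts as zero otherwise. This distinction is invariant under composition with isomorphisms, so $M$ is a module.

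Each graded piece of the rank filtration of $M$ is a subquotient of $Q$, so $M$ is $d$-smallish. But $\theta$ acts on $M$ as $\alpha^*\circ\mathrm{Alt}\ne0$. So $M$ is not $d$-small.

**Type A.** Let $N=d+1\ge13$ and $W=\mathbb C^N$. Each cocommutative, coassociative linear map $\Delta:W\to W\otimes W$ defines a module $Q_\Delta(x)=W^{\otimes x}$, with pullbacks given by iterated coproducts. For $\Delta_0(e_a)=e_a\otimes e_a$, this module is a finite sum of copies of $P_0,\dots,P_d$, each of which occurs.

The orbit $O=GL(W)\Delta_0$ is a cone of dimension at most $N^2$. We now use the classical dimension count for non-smoothable algebras, which goes back to Iarrobino. Write $W=A\oplus B$ with $\dim A=4$. Every linear map $A\to\operatorname{Sym}^2B$, extended by zero on $B$, is cocommutative and coassociative. These maps form a space of dimension $2(N-4)(N-3)>N^2$. So one of them, say $\Delta_1$, lies outside $\overline O$.

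Some homogeneous polynomial, of degree $m$ say, vanishes on $O$ but not at $\Delta_1$. Thus $\Delta_1^{\otimes m}$ lies outside the $GL(W)$-stable span of $\{\Delta^{\otimes m}:\Delta\in O\}$. By complete reducibility, there is an equivariant endomorphism $\Pi$ of $\operatorname{Hom}(W^{\otimes m},W^{\otimes2m})$ with
$$\Pi(\Delta_0^{\otimes m})=0\ne\Pi(\Delta_1^{\otimes m}).$$

Let $\varepsilon$ be the antisymmetrizing projector of $W^{\otimes N}$. Call a family of maps $\theta_\Delta:W^{\otimes a}\to W^{\otimes b}$ *realizable* if, for some $t\geq1$, the map $\varepsilon^{\otimes t}\otimes\theta_\Delta$ is the action on $Q_\Delta$ of a linear combination of surjections independent of $\Delta$.

The identity and $\Delta$ are realizable. Realizability is preserved by linear combinations, tensor products, and permutations of inputs or outputs. It is also preserved by partial trace over one factor $W$, because
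$$(\varepsilon\otimes1)\,(1_{W^{\otimes(N-1)}}\otimes\theta)\,(\varepsilon\otimes1)=\tfrac1N\,\varepsilon\otimes\operatorname{tr}_W\theta.$$

By the first fundamental theorem of invariant theory for $GL(W)$, the family $\Pi(\Delta^{\otimes m})$ is obtained from $\Delta$ and the identity by these operations. So some linear combination of surjections kills $Q_{\Delta_0}$ but not $Q_{\Delta_1}$.

Let $M$ be the quotient of $Q_{\Delta_1}$ by all ranks above those involved in this combination. Then $M$ is not $d$-small. The nonzero graded pieces of its rank filtration agree with those of $Q_{\Delta_0}$, so $M$ is $d$-smallish. ∎
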